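\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathbf i}

\begin{document}

\begin{center}
\textbf{\large Change of variable and Bernstein's theorem\\ on absolute convergence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small \textbf{Abstract.} By Bernstein's theorem, a function on the circle that satisfies a Lipschitz condition of order greater than $1/2$ has an absolutely convergent Fourier series. We show that the exponent $1/2$ cannot be lowered even if an arbitrary change of variable is allowed. There is a real-valued function $f$, Lipschitz of every order less than $1/2$, such that for no homeomorphism $h$ of the circle does the Fourier series of $f\circ h$ converge absolutely. Thus Luzin's problem has a negative solution in every Lipschitz class below Bernstein's exponent. The proof rests on an estimate, sharp up to logarithms, for the metric entropy of functions with given Wiener norm and variation, taken modulo changes of variable.}
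\end{quotation}

\begin{center}
\textbf{Introduction}
\end{center}

Let $C(\T)$ be the space of real-valued continuous functions on the circle $\T=\mathbb R/\Z$. The Wiener algebra $A(\T)$ consists of the functions with
$$
\|f\|_A=\sum_{n\in\Z}|\widehat f(n)|<\infty .
$$
A change of variable is a homeomorphism $h$ of $\T$ onto itself. We say that $h$ brings $f$ into a class if $f\circ h$ belongs to that class. The study of such transformations, surveyed in [1] and [2], began with the following result.

\medskip
\textsc{Theorem} A (J. P\'al, 1914; H. Bohr, 1935). \emph{Any $f\in C(\T)$ can be brought into the class of functions whose Fourier series converge uniformly.}
\medskip

Kozma and Olevski\v{\i} [3] showed that the homeomorphism can be taken absolutely continuous. Saakyan [4] showed that a change of variable can make the Fourier coefficients $o(1/|n|)$, and so place them in $l^p$ for all $p>1$. Lebedev [5] obtained the $l^p$ conclusion for a whole compact family of functions at once. Luzin had asked whether $p=1$ can be reached. It cannot.

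\medskip
\textsc{Theorem} B (A. M. Olevski\v{\i} [6], 1981). \emph{Some functions in $C(\T)$ cannot be brought into $A(\T)$.}
\medskip

The weaker statement for complex-valued functions was proved at the same time by Kahane and Katznelson [7]. On the other hand, a sufficiently smooth function needs no change of variable (see [8], Chapter II).

\medskip
\textsc{Theorem} C (S. N. Bernstein). \emph{If the modulus of continuity of $f$ satisfies $\sum_n\omega(1/n,f)/\sqrt n<\infty$, then $f\in A(\T)$. In particular, $\mathrm{Lip}_\alpha\subset A(\T)$ for $\alpha>1/2$.}
\medskip

These two theorems are far apart. Theorem B comes from a lemma which says that a function that oscillates $N$ times between $-1$ and $1$ on an interval, and vanishes outside it, has norm at least $c(\log N)^c$ in any parametrization (see [1], [2]). In the natural parametrization this norm is $O(\log N)$. Hence the lemma yields only examples whose modulus of continuity is at best logarithmic. We know of no earlier example, real or complex, that satisfies a Lipschitz condition of any positive order. For the Sobolev space $W_2^{1/2}$ the role of Lipschitz conditions was investigated by Lebedev [9], [10]. There the obstruction is the invariance of the integral $\int u\,dv$, and it involves at least two real functions.

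In this paper we find the critical exponent in Luzin's problem. We show (\S~1) that \emph{there is a real-valued function $f$ which belongs to $\mathrm{Lip}_\alpha$ for all $\alpha<1/2$ and cannot be brought into $A(\T)$.} Its modulus of continuity can be taken $O(\sqrt\delta\,\log^\gamma(1/\delta))$ for any $\gamma>2$, whereas by Theorem C this is impossible for $\gamma<-1$. So a change of variable improves Bernstein's condition by at most a power of the logarithm. The class $\mathrm{Lip}_{1/2}$ itself is left undecided.

The proof is a counting argument. We show (\S~2) that \emph{the functions with $\|F\|_A\leq M$ and variation at most $V$ fall into at most $\exp(CM^2\log^4V)$ classes, such that within a class any two functions agree up to a change of variable and a bounded error.}

This estimate replaces the logarithm in Olevski\v{\i}'s lemma by nearly the largest possible quantity. We show (\S~3) that \emph{a typical function consisting of $N$ peaks of height $\pm1$ has norm at least $c\sqrt N/\log^2N$ in every parametrization.} It follows that \emph{for most choices of $N$ signs, the $L^1$ norm of the exponential sum with these coefficients is at least $c\sqrt N/\log^2N$ for all increasing sequences of frequencies simultaneously.} Finally (\S~4), we apply the estimate to a question raised in [5] about pairs of functions and weighted Wiener algebras.

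Several of our tools are borrowed. The iteration in Lemma 5 is the $p$-norm algorithm of learning theory [11]. Related iterations were used in harmonic analysis by Lee [12], and by Burstein, Iosevich and Krause [13]. The principle that a small Wiener norm forces a small additive dimension appears, for example, in the work of Konyagin and Shkredov [14]. Lemma 6 uses Maurey's empirical method [15], and the final count uses Warren's theorem [16]. The difficulty particular to our problem is that a homeomorphism can spread a function over arbitrarily many dyadic ranges of frequencies, so no estimate may depend on their number. It is overcome in Lemma 4.

We write $e(t)=\exp(2\pi it)$, and $|t|_\T$ for the distance from $t$ to $\Z$. The letters $c$, $C$ stand for positive absolute constants, and $\Var g$ is the variation of $g$ on $\T$. For $0<\delta\leq1$ put
$$
\Delta_\delta(t)=\sum_{p\in\Z}\Big(1-\frac{|t-p|}{\delta}\Big)_+,
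\qquad\text{so that}\qquad
\widehat{\Delta_\delta}(n)=\delta\Big(\frac{\sin\pi n\delta}{\pi n\delta}\Big)^2 .
$$
These coefficients are nonnegative and their sum is $\Delta_\delta(0)=1$.

Let $\mathcal H$ be the group of orientation-preserving homeomorphisms of $\T$ that fix $0$. We identify them with the increasing homeomorphisms of $[0,1]$. Rotations and reflections do not affect the Wiener norm or its weighted versions, so only changes of variable in $\mathcal H$ need be considered. The Fr\'echet distance
$$
d(f,g)=\inf_{h\in\mathcal H}\|f-g\circ h\|_\infty
$$
is a pseudometric on $C(\T)$.

A modulus of continuity $\omega$ is a continuous, nondecreasing, subadditive function with $\omega(0)=0$, $\omega\not\equiv0$. By $H^\omega$ we denote the Banach space of $f\in C(\T)$ with finite norm $\|f\|_\infty+\sup_{\delta>0}\omega(\delta,f)/\omega(\delta)$, and by $H_0^\omega$ the closure of $\mathrm{Lip}_1$ in $H^\omega$.

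\begin{center}
\textbf{\S~1. Luzin's problem in the classes $H^\omega$}
\end{center}

\textsc{Theorem 1.} \emph{Suppose that
$$
\limsup_{\delta\to0}\frac{\omega(\delta)}{\sqrt\delta\,\log^2(1/\delta)}=\infty .
\eqno(1)
$$
Then there exists a real-valued $f\in H^\omega$ such that $f\circ h\notin A(\T)$ for every homeomorphism $h$ of $\T$. Moreover, such functions form a residual subset of $H^\omega_0$.}

\medskip
We derive this from the next theorem, which is proved in \S~2. For integers $1\leq M\leq V$ put $\eta(V)=2^{-V^8}$. Let $K(M,V)$ be the set of all $F\in C(\T)$ such that
$$
\|F\|_A\leq M,\qquad \|F-g\|_\infty\leq\eta(V)\quad
\text{for some } g\in C(\T)\text{ with }\Var g\leq V .
\eqno(2)
$$

\textsc{Theorem 2.} \emph{If $V$ exceeds an absolute constant, then $K(M,V)$ is a union of at most $\exp(CM^2\log^4V)$ sets, each of diameter at most $5$ with respect to $d$.}

\medskip
Call $z\in C(\T)$ an \emph{$(N,a)$-zigzag} if there are points $0=t_0<t_1<\dots<t_{2N}=1$ such that $z$ is nondecreasing on each $[t_{2i-2},t_{2i-1}]$, nonincreasing on each $[t_{2i-1},t_{2i}]$, and $|z(t_l)-z(t_{l-1})|\geq a$ for all $l$. We call $t_{2i-1}$ the $i$th peak point and $z(t_{2i-1})$ the $i$th peak value.

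\medskip
\textsc{Lemma 1.} \emph{Let $z$ and $z'$ be $(N,a)$-zigzags whose $i$th peak values differ by at least $a$ for some $i$. Then $d(z,z')\geq a/2$.}

\medskip
\textsc{Proof.} A change of variable in $\mathcal H$ turns a zigzag into a zigzag with the same peak values. So it suffices to rule out $\|z-z'\|_\infty<a/2$. Suppose this holds, and let $t_l$ be the points associated with $z$. Then $z'(t_{2i-1})$ exceeds both $z'(t_{2i-2})$ and $z'(t_{2i})$. Hence the maximum of $z'$ on $[t_{2i-2},t_{2i}]$ is attained at a peak point of $z'$ lying inside this interval. There are $N$ intervals and $N$ peak points, so it is the $i$th one. Thus the $i$th peak values of $z$ and $z'$ are their maxima over the same interval, and they differ by less than $a/2$. This is a contradiction.

\medskip
We shall use the following family of zigzags. Let $I$ be $[0,1]$ or $[1/8,3/8]$. Let $a>0$, and let $u\in C(\T)$ vanish on $[0,1]\setminus I$ and have Lipschitz constant at most $aN$. Divide $I$ into $N$ equal intervals with midpoints $c_1,\dots,c_N$, and put
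$$
z_\tau(t)=u(t)+a\sum_{i=1}^N\tau_i\,\Delta_{|I|/(2N)}(t-c_i),
\qquad \tau\in\{2,3\}^N .
\eqno(3)
$$
The slopes of the triangles exceed $aN$ in absolute value, and $u$ changes by at most $a/2$ on each half of the base of a triangle. So every $z_\tau$ is an $(N,a)$-zigzag, with peak values $u(c_i)+a\tau_i$. Also
$$
\Var z_\tau\leq7aN,\qquad |z_\tau(t)-z_\tau(t')|\leq25aN|t-t'| .
\eqno(4)
$$

\textsc{Lemma 2.} \emph{Let $N$ be large, $V=350N$ and $M\leq V$. Suppose that for every $\tau$ there is $F_\tau\in K(M,V)$ with $d(z_\tau,aF_\tau/50)\leq a/10$. Then $M\geq c\sqrt N/\log^2N$.}

\medskip
\textsc{Proof.} If $F_\tau$ and $F_{\tau'}$ lie in the same set from Theorem 2, then $d(z_\tau,z_{\tau'})\leq3a/10$, and $\tau=\tau'$ by Lemma 1. Therefore $2^N\leq\exp(CM^2\log^4V)$.

\medskip
\textsc{Proof of Theorem 1.} For $R=1,2,\dots$ let $E_R$ be the set of $f\in H_0^\omega$ such that $\|f\circ h\|_A\leq R$ for some $h\in\mathcal H$. By Baire's theorem it suffices to show that $E_R$ is nowhere dense.

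Fix $u\in\mathrm{Lip}_1$ and $\kappa>0$, and put $a=\kappa\,\omega(1/N)$. By (1) we can let $N\to\infty$ along a sequence on which
$$
a\sqrt N/\log^2N\to\infty .
\eqno(5)
$$
For large $N$ the Lipschitz constant of $u$ is at most $aN$, and we form the functions (3) with $I=[0,1]$. The difference $z_\tau-u$ lies between $0$ and $3a$ and has Lipschitz constant at most $6aN$. By subadditivity, $\omega(\delta)\geq\delta N\omega(1/N)/2$ for $\delta\leq1/N$. Hence
$$
\|z_\tau-u\|_{H^\omega}\leq 3a+12a/\omega(1/N)\leq\kappa\,(3\omega(1)+12).
$$
Since $u$ and $\kappa$ are arbitrary, it remains to show that for large $N$ some $z_\tau$ lies outside the closure of $E_R$.

Suppose not, and let $V=350N$. For each $\tau$ choose $f_\tau$ and $h_\tau\in\mathcal H$ with
$$
\|f_\tau-z_\tau\|_\infty\leq a\eta(V)/50,\qquad \|f_\tau\circ h_\tau\|_A\leq R .
$$
Put $F_\tau=(50/a)f_\tau\circ h_\tau$ and $M=\lceil50R/a\rceil$. For large $N$ we have $M\leq V$ by (5). By (4), the function $(50/a)z_\tau\circ h_\tau$ has variation at most $V$, so $F_\tau\in K(M,V)$. Lemma 2 now gives $\lceil50R/a\rceil\geq c\sqrt N/\log^2N$, contrary to (5). The theorem is proved.

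\medskip
Taking $\omega(\delta)=\sqrt\delta\,\log^3(1/\delta)$ for small $\delta$, we obtain the result announced in the Introduction.

\medskip
\textsc{Corollary.} \emph{There exists a real-valued function $f\in\bigcap_{\alpha<1/2}\mathrm{Lip}_\alpha$ which cannot be brought into $A(\T)$ by any change of variable.}

\medskip
The result can be restated in terms that are invariant under homeomorphisms. A continuous function of bounded $p$-variation can be brought into $\mathrm{Lip}_{1/p}$, and hence into $A(\T)$ if $p<2$. The function in the Corollary has bounded $p$-variation for every $p>2$. We do not know what happens for $p=2$. It is possible that Bernstein's condition on $\omega$ is necessary for every function in $H^\omega$ to admit a change of variable that brings it into $A(\T)$.

\begin{center}
\textbf{\S~2. The entropy estimate}
\end{center}

Here we prove Theorem 2. We approximate each $F\in K(M,V)$ by a piecewise linear function depending on $O(M^2\log^2V)$ real parameters, and then count the possible shapes of such functions. Throughout, $V$ is larger than a suitable absolute constant, and
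$$
r=\lceil41\log_2V\rceil,\qquad q=2r,\qquad \eta=\eta(V).
$$

Fix $F\in K(M,V)$, $F\not\equiv0$, and a function $g$ as in (2). We first attach to $F$ a probability measure on $\Z$. For $j=0,1,\dots$ put
$$
\nu_j(n)=\widehat{\Delta_{2^{-j}}}(n),\qquad \varphi_j=2^j\Delta_{2^{-j}} .
$$
Each $\nu_j$ is a probability measure on $\Z$, and each $\varphi_j$ is a probability density on $\T$. Note that $\varphi_0\equiv1$ and that $\nu_0$ is the unit mass at $0$. Let $\psi_0=\varphi_0$, and $\psi_j=\varphi_j-\varphi_{j-1}$ for $j\geq1$. The double angle formula gives $\widehat\psi_j(n)=\widehat\varphi_j(n)\sin^2(\pi n2^{-j})$ for $j\geq 1$, whence
$$
0\leq\widehat\psi_j(n)\leq\pi|n|\,\nu_j(n),\qquad j\geq1 .
\eqno(6)
$$
Since $\sum_j\widehat\psi_j(n)=1$ for every $n$, the numbers $\mu_j=\|F*\psi_j\|_A$ add up to $\|F\|_A$. Put
$$
\rho_j=\mu_j/\|F\|_A,\qquad \nu=\sum_{j\geq0}\rho_j\nu_j .
$$
For a function $S$ on $\Z$, the symbol $\|S\|$ denotes its norm in $L^q(\nu)$.

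We begin with a simple observation: integer combinations of a few points determine only a few scales.

\medskip
\textsc{Lemma 3.} \emph{Let $x_1,\dots,x_k\in\T$ and $D\geq1$. Suppose that every point of a set $Y$ has the form $\sum_in_ix_i$ with integers $|n_i|\leq D$. Let $J(Y)$ be the set of integers $j$ such that $2^{-j-1}<|y-y'|_\T\leq2^{-j}$ for some $y,y'\in Y$. Then $J(Y)$ has at most $8k^2+4k\log_2(5D)$ elements.}

\medskip
\textsc{Proof.} Take $L\geq1$ elements of $J(Y)$ of the same parity, in increasing order, and let $v_1,\dots,v_L$ be corresponding differences $y-y'$. Then $0<|v_{l+1}|_\T<|v_l|_\T/2$, so the $2^L$ sums of subsets of $\{v_l\}$ are distinct. Each of them has the form $\sum_in_ix_i$ with $|n_i|\leq2DL$. Thus $2^L\leq(5DL)^k$. Since $k\log_2L\leq2k\sqrt L\leq L/2+2k^2$, we get $L\leq4k^2+2k\log_2(5D)$, and the lemma follows.

\medskip
The next lemma is the main step. It says that, when tested on short exponential sums, $\widehat F$ behaves as if it had a density with respect to $\nu$ of norm $O(M)$ in the space dual to $L^q(\nu)$.

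\medskip
\textsc{Lemma 4.} \emph{Let $k\leq V^3$, $x_1,\dots,x_k\in\T$ and $\sigma_1,\dots,\sigma_k\in\{-1,1\}$. Put $S(n)=\sum_{i=1}^k\sigma_ie(nx_i)$. Then}
$$
\Big|\sum_{i=1}^k\sigma_iF(x_i)\Big|\leq4M(\|S\|+1).
\eqno(7)
$$

\textsc{Proof.} The sum on the left equals $\sum_n\widehat F(n)S(n)$. Put $\lambda=1+4\|S\|$. If $\lambda\geq k$, this sum is at most $M\lambda$ in absolute value and (7) holds. So assume that $\lambda<k$.

1) \emph{Truncation of $S$.} Let $m=\lceil rk^2/\lambda^2\rceil$. Then $r\leq m\leq2rk^2/\lambda^2$ and $m\leq rk^2\leq V^7$. Consider the polynomial
$$
P(t)=\sum_{i=r}^m\binom mi t^i(1-t)^{m-i}.
$$
For $0<t\leq1$ it is the probability that a binomial random variable $X$ with parameters $m,t$ is at least $r$. Hence $0\leq P\leq1$ on $[0,1]$, and
$$
P(t)\leq\binom mr t^r\leq\Big(\frac{3mt}{r}\Big)^r,\qquad
1-P(t)\leq r\,\mathbb E\frac1{X+1}\leq\frac r{mt}.
$$
Put $W=S\cdot P(|S|^2/k^2)$. The second inequality gives
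$$
|S-W|\leq\min(|S|,\lambda^2/|S|)\leq\lambda ,
\eqno(8)
$$
and the first gives
$$
\int|W|\,d\nu\leq k\big(6\|S\|^2/\lambda^2\big)^r\leq k\,2^{-r}\leq V^{-38}.
\eqno(9)
$$
Also $|W|\leq k\leq V^3$.

Expanding the polynomial, we write $W(n)=\int e(ny)\,dw(y)$, where $w$ is a measure on $\T$ with finite support $Y$. The points of $Y$ are as in Lemma 3, with $D=2m+1\leq3V^7$. The functions $|S|^2/k^2$ and $1-|S|^2/k^2$ are transforms of measures of total variation at most $1$ and $2$ respectively. So the total variation of $w$ satisfies
$$
|w|(\T)\leq k\,3^m\leq4^{V^7}.
\eqno(10)
$$
By (8), $|\sum_n\widehat F(n)(S(n)-W(n))|\leq M\lambda$. Therefore (7) will follow once we show that
$$
\Big|\sum_n\widehat F(n)W(n)\Big|=\Big|\int F\,dw\Big|\leq1 .
\eqno(11)
$$

2) \emph{Grouping the scales.} Let $T=V^8$, so that $\eta=2^{-T}$. By Lemma 3, $J(Y)$ has at most $9V^6$ elements. Let $J$ be the set of integers $j\geq0$ at distance at most $T$ from $J(Y)\cup\{0\}$. The remaining nonnegative integers form at most $9V^6+1$ intervals of consecutive integers, one of them infinite. Cut the infinite one into a finite interval and a tail on which $\sum\mu_j<V^{-19}$. We call these intervals, and also the one-point subsets of $J$, \emph{blocks}. The blocks partition $\{0,1,\dots\}$, and there are at most $V^{16}$ of them. For a block $B$ put $F_B=\sum_{j\in B}F*\psi_j$.

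We claim that for every finite block $B$ and \emph{every} $j\in B$,
$$
\Big|\int F_B\,dw\Big|\leq V\int|W|\,d\nu_j+4V\eta\,|w|(\T).
\eqno(12)
$$
For $B=\{0\}$ the left side is $|\widehat F(0)W(0)|\leq M\int|W|\,d\nu_0$. Otherwise $B=\{j_1,\dots,j_2\}$ with $j_1\geq1$, and $F_B=F*\psi$, where $\psi=\varphi_{j_2}-\varphi_{j_1-1}$. Replacing $F$ by $g$ changes the integral by at most $2\eta|w|(\T)$. So it suffices to prove that
$$
\Big|\int g*\psi\,dw\Big|\leq V\Big(\int|W|\,d\nu_j+2\eta\,|w|(\T)\Big).
\eqno(13)
$$

If $B=\{j\}\subset J$, then (6) and the bound $|\widehat g(n)|\leq V/(2\pi|n|)$ give $|\widehat{g*\psi}(n)|\leq V\nu_j(n)$ for all $n$. This implies (13).

Now let $B$ be disjoint from $J$. Then $j_1>T$, and $J(Y)$ does not meet $[j_1-T,j_2+T]$. Hence for any $y,y'\in Y$,
$$
\text{either}\quad|y-y'|_\T\leq2^{-j_2-T}\qquad\text{or}\quad|y-y'|_\T>2^{T-j_1}.
\eqno(14)
$$
Let $\Phi$ be the primitive of $\psi$ that vanishes for $|t|_\T\geq2^{1-j_1}$. We have $|\Phi|\leq1$, $|\Phi'|\leq2^{j_2}$, and
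$$
\int g*\psi\,dw=\int_\T\Big(\int\Phi(y-t)\,dw(y)\Big)\,dg(t).
$$
Fix $t$. The inner integral vanishes unless there is $y_0\in Y$ with $|y_0-t|_\T\leq2^{1-j_1}$. In that case
$$
\big|\Phi(y-t)-\Phi(y_0-t)\,\Delta_{2^{-j}}(y-y_0)\big|\leq2\eta,\qquad y\in Y .
$$
Indeed, apply (14) to $y$ and $y_0$. Under the first alternative, $|\Phi(y-t)-\Phi(y_0-t)|\leq\eta$ and $|\Delta_{2^{-j}}(y-y_0)-1|\leq\eta$. Under the second, both terms vanish. Moreover,
$$
\Big|\int\Delta_{2^{-j}}(y-y_0)\,dw(y)\Big|
=\Big|\sum_n\nu_j(n)W(n)e(-ny_0)\Big|\leq\int|W|\,d\nu_j .
$$
So the inner integral is at most $\int|W|\,d\nu_j+2\eta|w|(\T)$ in absolute value. Since $\Var g\leq V$, we obtain (13), and with it (12).

3) \emph{Summation over the blocks.} If $\sum_{j\in B}\mu_j<V^{-19}$, then
$$
\Big|\int F_B\,dw\Big|\leq\|F_B\|_A\sup|W|\leq V^{-16}.
$$
Otherwise $B$ is finite and $\sum_{j\in B}\rho_j\geq V^{-19}/M\geq V^{-20}$. By (9) there is then $j\in B$ with $\int|W|\,d\nu_j\leq V^{-18}$. Using (12) with this $j$, and (10), we get
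$$
\Big|\int F_B\,dw\Big|\leq V^{-17}+4V\cdot2^{-V^8}4^{V^7}\leq V^{-16}.
$$
Adding these estimates over all blocks gives (11). The lemma is proved.

\medskip
For $S$ as in Lemma 4 with $\|S\|>0$ define
$$
H_S(x)=\frac{\|S\|^{2-q}}{q}\int|S(n)|^{q-2}\,\overline{S(n)}\,e(nx)\,d\nu(n),
$$
and put $H_S=0$ if $\|S\|=0$. For $\ii=(i_1,\dots,i_{q-1})\in\{1,\dots,k\}^{q-1}$ write
$$
\sigma_\ii=\sigma_{i_1}\cdots\sigma_{i_{q-1}},\qquad
y_\ii=x_{i_1}+\dots+x_{i_r}-x_{i_{r+1}}-\dots-x_{i_{q-1}} .
$$
Then $|S(n)|^{q-2}\overline{S(n)}=\sum_\ii\sigma_\ii e(-ny_\ii)$. Consequently, for $\|S\|>0$,
$$
H_S=\frac{\|S\|^{2-q}}{q}\sum_{j\geq0}\rho_jU_j,\qquad
U_j(x)=\sum_\ii\sigma_\ii\,\Delta_{2^{-j}}(x-y_\ii),
\eqno(15)
$$
and $\|U_j\|_\infty\leq\int|S|^{q-1}d\nu_j$. In particular, $H_S$ is real-valued.

\medskip
\textsc{Lemma 5.} \emph{Let $k_0=20M^2q$. There is a sum $S$ with fewer than $k_0$ terms such that $\|F-H_S\|_\infty\leq1$ and $\|S\|\leq16Mq$.}

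\medskip
\textsc{Proof.} We use the standard inequality
$$
\frac{\|S+E\|^2}2\leq\frac{\|S\|^2}2
+\|S\|^{2-q}\,\mathrm{Re}\int|S|^{q-2}\overline SE\,d\nu+\frac{q-1}2\|E\|^2 ,
\eqno(16)
$$
in which the middle term is omitted if $\|S\|=0$. To check it, put $Q(t)=\|S+tE\|^q$. By H\"older's inequality, $Q''\leq q(q-1)Q^{1-2/q}\|E\|^2$. So the second derivative of $Q^{2/q}/2$ is at most $(q-1)\|E\|^2$ wherever $Q>0$. If $Q$ vanishes at a point $t_0$, then $Q^{2/q}=(t-t_0)^2\|E\|^2$ and the same bound holds. Taylor's formula gives (16).

We build $S$ term by term, starting from the empty sum, and follow the quantity
$$
\Psi=\frac{\|S\|^2}{2q}-\sum_{i=1}^k\sigma_iF(x_i).
$$
Suppose that $|F(x)-H_S(x)|>1$ at some point $x$. Add to $S$ the term $\sigma e(nx)$, where $\sigma$ is the sign of $F(x)-H_S(x)$. By (16), the increment of $\Psi$ is at most
$$
\sigma\big(H_S(x)-F(x)\big)+\frac{q-1}{2q}<-\frac12 .
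$$
So after $k$ steps $\Psi\leq-k/2$. On the other hand $k_0\leq V^3$, and for $k\leq k_0$ Lemma 4 gives
$$
\Psi\geq\frac{\|S\|^2}{2q}-4M(\|S\|+1)\geq-8M^2q-4M>-k_0/2 .
$$
Hence the process stops in fewer than $k_0$ steps, and then $\|F-H_S\|_\infty\leq1$. At that moment $\Psi\leq0$, so $\|S\|^2\leq8Mq(\|S\|+1)$. This implies $\|S\|\leq16Mq$. The lemma is proved.

\medskip
The function $H_S$ still involves infinitely many weights $\rho_j$. We now discard most of them.

\medskip
\textsc{Lemma 6.} \emph{Let $s=\lceil2^{13}M^2q\log V\rceil$. There is a function of the form
$$
G(x)=\sum_{l=1}^s\gamma_l\,\delta_l\sum_\ii\sigma_\ii\,\Delta_{\delta_l}(x-y_\ii),
\eqno(17)
$$
with $1\leq k\leq k_0$, $\gamma_l\in\mathbb R$ and $0<\delta_l\leq1$, such that $\|F-G\|_\infty\leq2$.}

\medskip
\textsc{Proof.} Take $S$ from Lemma 5. If $H_S=0$, we take all $\gamma_l$ equal to zero. Otherwise put
$$
\Lambda_j=q^{-1}\|S\|^{2-q}\rho_j\|U_j\|_\infty,\qquad \Lambda=\sum_j\Lambda_j .
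$$
Then
$$
0<\Lambda\leq q^{-1}\|S\|^{2-q}\int|S|^{q-1}d\nu\leq\|S\|/q\leq16M .
$$
Let $X_1,\dots,X_s$ be independent random functions, each equal to $\Lambda U_j/\|U_j\|_\infty$ with probability $\Lambda_j/\Lambda$. By (15) their expectation is $H_S$, and their average has the form (17). Let $\xi_1,\dots,\xi_s$ be independent random signs, independent of the $X_l$. The symmetrization inequality (see [17], Lemma 6.3) gives
$$
\mathbb E\Big\|\frac1s\sum_lX_l-H_S\Big\|_\infty\leq\frac2s\,\mathbb E\Big\|\sum_l\xi_lX_l\Big\|_\infty .
$$
For fixed $X_l$, the last sum is piecewise linear. Its nodes lie in a set of $L\leq3sk^{q-1}$ points that does not depend on the signs, and its norm is attained at one of these points. Since $|X_l|\leq\Lambda$, the usual bound for a maximum of $L$ Rademacher sums shows that the expectation over the signs is at most $\Lambda\sqrt{2s\log2L}$. Both $k$ and $s$ are at most $V^3$, so $2L\leq V^{4q}$. Thus the right side is at most $\Lambda\sqrt{32q\log V/s}\leq1$. Some realization of the average is therefore within $1$ of $H_S$. The lemma is proved.

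\medskip
It remains to count. We use Warren's theorem in the following form: \emph{$L$ real polynomials of degree at most $2$ in $D\leq L$ real variables take at most $(44L)^D$ different vectors of signs $+,0,-$.} (Theorem 3 of [16] bounds the number of sign vectors without zeros by $(22L/D)^D$. To admit zeros, replace each polynomial $p$ by the two polynomials $p\pm\epsilon$ with a small $\epsilon>0$.)

To each $F\in K(M,V)$ assign a function $G$ from Lemma 6, with $G=0$ for $F=0$. Then $\|G\|_\infty\leq M+2$. Fix $k$ and the signs $\sigma_1,\dots,\sigma_k$, which can be done in at most $2^{k_0+1}$ ways. Regard the $x_i$ as numbers in $[0,1)$, and the $y_\ii$ as real linear forms in them. Now $G$ depends on the $D=k+2s$ real parameters $x_i,\delta_l,\gamma_l$, and on $[0,1]$
$$
G(x)=\sum_{l=1}^s\gamma_l\sum_\ii\sigma_\ii\sum_{|p|\leq q}\big(\delta_l-|x-y_\ii-p|\big)_+ .
\eqno(18)
$$
By \emph{nodes} we mean the following affine functions of the parameters:
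$$
0,\qquad 1,\qquad y_\ii+p,\qquad y_\ii+p\pm\delta_l\qquad(|p|\leq q).
$$
There are at most $Z=V^{4q}$ nodes.

First classify the parameter vectors by the signs of all differences of nodes. This gives at most $(44Z^2)^D$ classes. Within one class, (18) shows that the value of $G$ at a given node lying in $[0,1]$ is a fixed polynomial of degree at most $2$ in the parameters. Subdivide each class by the signs of the differences between these values and the integers in $[-M-2,M+2]$. There are at most $Z(2M+5)\leq Z^2$ such differences, so each class splits into at most $(44Z^2)^D$ parts.

Let $G$ and $G'$ belong to the same part. Their nodes in $[0,1]$ come in the same order, with the same coincidences. So there is $h\in\mathcal H$, linear between consecutive nodes, that takes the nodes of $G$ to the corresponding nodes of $G'$. The difference $G-G'\circ h$ is linear between the nodes, and at the nodes its absolute value is less than $1$. Hence $d(G,G')\leq1$, and the corresponding functions $F,F'$ satisfy $d(F,F')\leq5$.

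The total number of parts is at most $2^{k_0+1}(44Z^2)^{2(k_0+2s)}$. Its logarithm is at most
$$
C(k_0+s)\,q\log V\leq CM^2\log^4V .
$$
Theorem 2 is proved.

\begin{center}
\textbf{\S~3. Piecewise linear functions and exponential sums}
\end{center}

For $\sigma\in\{-1,1\}^N$ put
$$
b_\sigma(t)=\sum_{i=1}^N\sigma_i\,\Delta_{1/(2N)}\Big(t-\frac{2i-1}{2N}\Big).
$$
We have $\|b_\sigma\|_{L^2}\leq1$ and $\|b_\sigma'\|_{L^2}=2N$, so the Cauchy--Schwarz inequality gives $\|b_\sigma\|_A\leq C\sqrt N$. For most $\sigma$, no change of variable does much better.

\medskip
\textsc{Theorem 3.} \emph{Let $N$ be large. All but at most $2^{N/2}$ of the sequences $\sigma\in\{-1,1\}^N$ have the following two properties:}

(i) \emph{$\|b_\sigma\circ h\|_A\geq c\sqrt N/\log^2N$ for every homeomorphism $h$ of $\T$;}

(ii) \emph{for all integers $n_1<n_2<\dots<n_N$,}
$$
\int_0^1\Big|\sum_{i=1}^N\sigma_ie(n_it)\Big|\,dt\geq\frac{c\sqrt N}{\log^2N}.
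$$

\textsc{Proof.} Say that $F$ is of type $\sigma$ if, after a change of variable in $\mathcal H$, it is a sum of $N$ triangles with nonoverlapping bases in $[0,1]$ and heights $\sigma_1,\dots,\sigma_N$ from left to right. Then $\Var F=2N$. Put $\chi(y)=\max(2y,-y)$. The function $\chi\circ F$ is an $(N,1)$-zigzag with peak values $\chi(\sigma_i)\in\{1,2\}$. Since $\chi$ has Lipschitz constant $2$, Lemma 1 shows that functions $F,F'$ of different types satisfy $d(F,F')\geq1/4$. Thus $d(24F,24F')>5$.

Apply Theorem 2 with $V=48N$ and $M=\lceil24c\sqrt N/\log^2N\rceil$. If $c$ is small enough, it shows that at most $2^{N/2}$ types contain a function with $\|F\|_A<c\sqrt N/\log^2N$. Let $\sigma$ be any other type. Property (i) is then immediate.

To prove (ii), we may assume that $n_1\geq1$. Let $P(t)=\sum_i\sigma_ie(n_it)$. For an integer $D>n_N$ the function
$$
F(t)=\sum_{i=1}^N\sigma_i\,\Delta_{1/(2D)}(t-n_i/D)
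$$
is of type $\sigma$, and $\widehat F(n)=\widehat{\Delta_{1/(2D)}}(n)P(-n/D)$. The function $\Delta_{1/(2D)}$ vanishes at the points $l/D$, $0<l<D$. So its Fourier coefficients sum to $1/D$ over each residue class modulo $D$, and
$$
\frac1D\sum_{l=0}^{D-1}|P(l/D)|=\|F\|_A\geq\frac{c\sqrt N}{\log^2N}.
$$
Letting $D\to\infty$, we obtain (ii). The theorem is proved.

\medskip
The integral in (ii) never exceeds $\sqrt N$. For fixed frequencies and random signs its expectation is of order $\sqrt N$, by Khinchin's inequality. In (ii), however, the frequencies may be chosen after the signs. The bound valid for all signs is of order $\log N$, by the theorem of Konyagin [18] and McGehee, Pigno and Smith [19].

The functions $24b_\sigma$ also show that the factor $M^2$ in Theorem 2 cannot be replaced by a smaller power of $M$.

\begin{center}
\textbf{\S~4. Pairs of functions and the classes $A_\varepsilon$}
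\end{center}

For a positive sequence $\varepsilon_n\to0$, the class $A_\varepsilon$ is defined by the norm
$$
\|f\|_{A_\varepsilon}=\sum_{n\in\Z}|\widehat f(n)|\,\varepsilon_{|n|}.
$$
A single function in $C(\T)$ can always be brought into $A_\varepsilon$. Kahane and Katznelson showed that for some sequence $\varepsilon$ there is a pair of functions which cannot (see [1], [5]). Lebedev [5] proved that, for regular sequences, every compact family can be brought into $A_\varepsilon$ if and only if $\sum\varepsilon_n/n<\infty$, and left open the corresponding condition for pairs. Theorem 2 shows that for pairs even a power of the logarithm may be insufficient.

\medskip
\textsc{Theorem 4.} \emph{Let $0<\beta<1/3$ and $\varepsilon_n=(\log(n+2))^{-\beta}$. Let $g\in C(\T)$ satisfy $g(t)=t$ on $[0,1/2]$. Then there exists $f\in C(\T)$ such that no homeomorphism brings both $f$ and $g$ into $A_\varepsilon$.}

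\medskip
\textsc{Proof.} We use Lemma 3 of [5], with the modulus of continuity given in its proof. Suppose that $\varepsilon_n$ is nonincreasing, $n\varepsilon_n$ is nondecreasing, and $\sum\varepsilon_n/n=\infty$. If a continuous function in $A_\varepsilon$ is monotone near a point, then in some neighbourhood of that point its modulus of continuity is $O\big(1/\sum_{1\leq n\leq1/\delta}\varepsilon_n/n\big)$. For our sequence this bound is $O((\log(1/\delta))^{\beta-1})$.

Let $I=[1/8,3/8]$, and suppose that $h\in\mathcal H$ and $g\circ h\in A_\varepsilon$. Near the compact set $h^{-1}(I)$ we have $g\circ h=h$. Hence, for all large $R$,
$$
|h(t)-h(t')|\leq Rj^{\beta-1}\quad\text{whenever}\quad
h(t)\in I,\quad |t-t'|\leq2^{-j},\quad j\geq R .
\eqno(19)
$$
Let $X$ be the subspace of $C(\T)$ formed by the functions that vanish outside $I$. Let $E_R$ be the set of $f\in X$ such that $\|f\circ h\|_{A_\varepsilon}\leq R$ for some $h\in\mathcal H$ satisfying (19). It suffices to show that each $E_R$ is nowhere dense in $X$.

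Fix $u\in X\cap\mathrm{Lip}_1$ and $a>0$. For large $N$ form the functions (3) on the interval $I$. They lie within $3a$ of $u$, so it is enough to find one of them outside the closure of $E_R$. Suppose there is none, and let $V=350N$. Choose $f_\tau\in E_R$ with $\|f_\tau-z_\tau\|_\infty\leq a\eta(V)/50$, and let $h_\tau$ be the corresponding homeomorphisms. Since $\beta<1/3$, there is $\gamma$ with $1/(1-\beta)<\gamma<1/(2\beta)$. Put
$$
j=\lceil N^\gamma\rceil,\qquad F_\tau=\frac{50}a\,(f_\tau\circ h_\tau)*\varphi_j ,
$$
where $\varphi_j$ is the kernel from \S~2.

We have $\widehat\varphi_j(n)\leq\min(1,4^j/n^2)\leq Cj^\beta\varepsilon_{|n|}$. So $\|F_\tau\|_A\leq M$ for an integer $M=O(N^{\beta\gamma})$. The function $F_\tau$ is within $\eta(V)$ of $(50/a)(z_\tau\circ h_\tau)*\varphi_j$, whose variation is at most $V$. Thus $F_\tau\in K(M,V)$ for large $N$. Further, $z_\tau$ vanishes outside $I$, so (4) and (19) give
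$$
\|(z_\tau\circ h_\tau)*\varphi_j-z_\tau\circ h_\tau\|_\infty\leq25aNR\,j^{\beta-1}.
$$
The right side tends to zero as $N\to\infty$, because $\gamma(1-\beta)>1$. Hence $d(z_\tau,aF_\tau/50)\leq a/10$ for large $N$. Lemma 2 now gives $M\geq c\sqrt N/\log^2N$, which is impossible since $\beta\gamma<1/2$. The theorem is proved.

\medskip
For $\beta>1$ every pair can be brought into $A_\varepsilon$, by the result of [5] quoted above. Our argument does not decide the range $1/3\leq\beta\leq1$.

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}

\item Olevski\v{\i}, A. M., Modifications of functions and Fourier series, \emph{Russian Math. Surveys}, \textbf{40}:3 (1985), 181--224.

\item Kozma, G., Olevski\v{\i}, A., Homeomorphisms and Fourier expansion, arXiv:2306.17325.

\item Kozma, G., Olevski\v{\i}, A., Luzin's problem on Fourier convergence and homeomorphisms, \emph{Proc. Steklov Inst. Math.}, \textbf{319} (2022), 124--168.

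\item Saakyan, A. A., Integral moduli of smoothness and the Fourier coefficients of the composition of functions, \emph{Math. USSR-Sb.}, \textbf{38} (1981), 549--561.

\item Lebedev, V. V., Change of variable and the rapidity of decrease of Fourier coefficients, \emph{Mat. Sbornik}, \textbf{181}:8 (1990), 1099--1113; corrected English transl.: arXiv:1508.06673.

\item Olevski\v{\i}, A. M., Change of variable and absolute convergence of Fourier series, \emph{Soviet Math. Dokl.}, \textbf{23} (1981), 76--79.

\item Kahane, J.-P., Katznelson, Y., Hom\'eomorphismes du cercle et s\'eries de Fourier absolument convergentes, \emph{C. R. Acad. Sci. Paris, S\'er. I}, \textbf{292} (1981), 271--273.

\item Kahane, J.-P., \emph{S\'eries de Fourier absolument convergentes}, Springer, Berlin, 1970.

\item Lebedev, V., The Bohr--P\'al theorem and the Sobolev space $W_2^{1/2}$, \emph{Studia Math.}, \textbf{231} (2015), 73--81.

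\item Lebedev, V., The Sobolev space $W_2^{1/2}$: Simultaneous improvement of functions by a homeomorphism of the circle, arXiv:2511.07840.

\item Grove, A. J., Littlestone, N., Schuurmans, D., General convergence results for linear discriminant updates, \emph{Machine Learning}, \textbf{43} (2001), 173--210.

\item Lee, J. R., Covering the large spectrum and generalized Riesz products, \emph{SIAM J. Discrete Math.}, \textbf{31} (2017), 562--572.

\item Burstein, W., Iosevich, A., Krause, B., A hierarchical online-compression approach to proportional subsets of bounded orthonormal systems, arXiv:2610.39025.

\item Konyagin, S. V., Shkredov, I. D., A quantitative version of the Beurling--Helson theorem, \emph{Funct. Anal. Appl.}, \textbf{49} (2015), 110--121.

\item Pisier, G., Remarques sur un r\'esultat non publi\'e de B. Maurey, \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique, Expos\'e V.

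\item Warren, H. E., Lower bounds for approximation by nonlinear manifolds, \emph{Trans. Amer. Math. Soc.}, \textbf{133} (1968), 167--178.

\item Ledoux, M., Talagrand, M., \emph{Probability in Banach Spaces}, Springer, Berlin, 1991.

\item Konyagin, S. V., On the Littlewood problem, \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, \textbf{45}:2 (1981), 243--265 (Russian).

\item McGehee, O. C., Pigno, L., Smith, B., Hardy's inequality and the $L^1$ norm of exponential sums, \emph{Ann. of Math.}, \textbf{113} (1981), 613--618.

\end{enumerate}

\end{document}
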